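\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\OO{\mathcal{O}}
\begin{document}

\begin{center}
{\LARGE\bf A short proof of the rigidity theorem for commuting holonomies}
\footnote{Math. classification: 32S65, 37F75, 14D05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Movasati and Nakai says that the foliation $df+\epsilon\omega=0$, with $f$ strongly tame and $\omega$ of pole order at most that of $df$, has a first integral as soon as its holonomies along two suitable vanishing cycles commute. We give a proof which uses neither Abelian nor iterated integrals. Taylor's formula and the Picard-Lefschetz formula show that all the deformed holonomies are trivial. The leaves near a regular fiber then close up to algebraic curves, and a rational first integral follows.
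\end{abstract}

\section{Introduction}

The holonomies of a deformed integrable foliation are usually studied by writing their Taylor coefficients, the Melnikov functions, as Abelian or iterated integrals. This is the method of Yu.~Ilyashenko \cite{il} and H.~Movasati \cite{mov} for persistent centers, of Movasati and I.~Nakai \cite{mn} for commuting holonomies, and of their later work with L.~Gavrilov \cite{gmn} on identity cycles. In this article we show that the theorem of \cite{mn} can be proved without computing any Melnikov function.

Let $f\in\C[x,y]$ have degree $m\geq 3$. We call $f$ generic if its homogeneous part of degree $m$ has no repeated factor and its critical points are non-degenerate with distinct values. Consider the foliations
\begin{equation}
\label{plane}
\F_\epsilon:\ df+\epsilon\omega=0,\qquad \omega=Pdx+Qdy,\quad \deg P,\ \deg Q\leq m-1,
\end{equation}
for small $\epsilon\in\C$. Each loop $\delta$ in a regular fiber $f^{-1}(b)$, based at a point $p$, has a deformed holonomy $h_\delta$, defined on a transversal through $p$. Ilyashenko proved that, for generic $f$, the form $\omega$ is exact if $h_\delta$ is the identity for one vanishing cycle $\delta$. Movasati and Nakai extended this to commutators.

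\begin{theo}[\cite{mn}]
\label{planar}
Let $f$ be generic and let $\delta_1,\delta_2\in\pi_1(f^{-1}(b),p)$ have non-zero intersection number. If the holonomies $h_{\delta_1}$ and $h_{\delta_2}$ of (\ref{plane}) commute for all small $\epsilon$, then $\omega$ is exact. In particular $\F_\epsilon$ is Hamiltonian.
\end{theo}

In \cite{mn} the two loops are also required to represent vanishing cycles along paths which meet only at $b$; we shall not need this. The main result of \cite{mn}, which is Theorem \ref{main} below, concerns strongly tame functions on affine surfaces. As explained there, it also covers generic non-rational Lefschetz pencils on surfaces with zero first Betti number.

The only earlier proof known to us is the original one. It expresses the second Melnikov function of the commutator as an iterated integral, and then as a Wronskian of Abelian integrals by means of the Gauss-Manin connection. A case analysis of the monodromy and the growth of Abelian integrals show that a logarithmic derivative is rational. A study of local exponents then shows that $\omega$ is relatively exact, and the structure theorem for such forms is applied. The final step, from relatively exact to exact, is valid for (\ref{plane}) but not in the generality of Theorem \ref{main}; see Remark \ref{example}.

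Our proof needs none of these steps. Take the lowest order in $\epsilon$ at which \emph{some} loop has non-trivial holonomy. The coefficient of that order is a non-zero linear map on the homology of the fiber, with monodromy invariant kernel. Commutation puts a combination of $\delta_1$ and $\delta_2$ in the kernel, and the Picard-Lefschetz formula forces the kernel to be everything. This contradiction shows that all holonomies are trivial. A nearby leaf therefore follows the fiber and is drawn into the singular points near infinity, so it is algebraic. Besides classical Picard-Lefschetz theory, which \cite{mn} also uses, we quote only the theorems of Remmert-Stein and Chow and the Wronskian test for linear dependence.

The idea of combining a Wronskian with the Picard-Lefschetz formula is that of \cite{mn}, and Proposition \ref{mono} is the classical irreducibility argument which appears there too. Proposition \ref{leading} is, in the plane, a special case of results of Gavrilov and Iliev \cite[Proposition 1, Theorem 1]{gi}. Both are proved below. The computation of a commutator by composing series is well known; see \cite{mnop} for its use with Melnikov functions. The passage from trivial holonomy to closed leaves follows Reeb's stability argument; compare \cite{gl,ln} for geometric treatments of deformed pencils. To pass from algebraic leaves to a first integral, as in the Darboux-Jouanolou theorem, we use the determinant of Lagutinskii and Pereira \cite{pe}.

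In \S\ref{first} we recall strongly tame functions and prove the two propositions. In \S\ref{second} we prove Theorem \ref{main} and then Theorem \ref{planar}.

\section{Tame functions and deformed holonomies}
\label{first}

Let $M$ be a smooth complex projective surface, $D\subset M$ a curve whose complement $U$ is affine, and $f$ a regular function on $U$. We write $U_t=f^{-1}(t)$.

\begin{defi}[\cite{mn}]\rm
The function $f$ is tame if
\begin{enumerate}
\item $D$ is smooth and connected, and $H_1(U,\Q)=0$;
\item the closure in $M$ of a generic fiber has positive genus;
\item the critical points of $f$ are non-degenerate and their values $c_1,\ldots,c_\mu$ are distinct;
\item a generic fiber is connected, with closure transversal to $D$.
\end{enumerate}
\end{defi}

Let $m$ be the pole order of $f$ along $D$. Near a point of $D$ write
\begin{equation}
\label{coord}
f=u/v^m,\qquad D=\{v=0\}.
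\end{equation}
The closure of $U_t$ is $\{u=tv^m\}$. Hence all these closures meet $D$ in the same points $q_1,\ldots,q_n$, and by transversality $(u,v)$ are coordinates centered at each $q_j$. Over any disc in $\C$, the pair $(f,v)$ identifies the ends of the fibers with a fixed punctured disc, and the rest of the preimage of the disc is relatively compact in $U$. So Picard-Lefschetz theory applies to $f$ in its classical form (\cite[\S\S 1--2]{agv}, \cite[\S\S 5--6]{lam}), which we now state.

The map $f$ is a fiber bundle over $\C\setminus C$, where $C=\{c_1,\ldots,c_\mu\}$. Fix $b\notin C$ and simple paths from $b$ to the $c_i$ which meet only at $b$, and let $e_1,\ldots,e_\mu\in H_1(U_b,\Z)$ be their vanishing cycles. These generate the kernel of $H_1(U_b,\Z)\to H_1(U,\Z)$, so by the first condition they span
$$
H:=H_1(U_b,\C).
$$
The monodromy preserves the intersection form $\langle\cdot,\cdot\rangle$, and around $c_i$ it is given by
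\begin{equation}
\label{pl}
\delta\mapsto\delta\pm\langle\delta,e_i\rangle e_i.
\end{equation}
The Dynkin diagram is the graph on the $e_i$ which joins $e_i$ to $e_j$ when $\langle e_i,e_j\rangle\neq0$. A tame function is \emph{strongly tame} if this graph is connected, and we assume this from now on. Put
$$
R:=\{\delta\in H\mid\langle\delta,\delta'\rangle=0\hbox{ for all }\delta'\in H\}.
$$

\begin{prop}
\label{mono}
A monodromy invariant subspace $N\subset H$ which is not contained in $R$ equals $H$. No vanishing cycle lies in $R$.
\end{prop}

\begin{proof}
By (\ref{pl}), if $\delta\in N$ and $\langle\delta,e_i\rangle\neq0$ then $e_i\in N$. Since the $e_i$ span $H$ and $N\not\subset R$, the space $N$ contains some $e_i$. It then contains its neighbors in the diagram, and so all the $e_i$.

The genus is positive, so the diagram has an edge. Being connected, it has no isolated vertex, and so no $e_i$ lies in $R$. Every vanishing cycle is, up to sign, the image of some $e_i$ under the monodromy.
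\end{proof}

Let $\omega$ be a regular $1$-form on $U$ and consider
\begin{equation}
\label{def}
\F_\epsilon:\ df+\epsilon\omega=0,\qquad\epsilon\in(\C,0).
\end{equation}
Take $p\in U_b$ and a small disc $\Sigma$ transversal to $U_b$ at $p$. All transversals are parameterized by $t=f$. Lifting $\delta\in\pi_1(U_b,p)$ to the leaves of $\F_\epsilon$ gives the deformed holonomy
$$
h_\delta(t,\epsilon)=t+O(\epsilon),
$$
a holomorphic germ at $(b,0)$. Such germs are composed in the variable $t$, and the holonomy of a product of loops is the composition of their holonomies. A change of transversal, or a free homotopy of $\delta$ in its fiber, conjugates $h_\delta$ by a germ of the form $t+O(\epsilon)$. We denote by $\OO_b$ the space of holomorphic germs at $b\in\C$.

\begin{prop}
\label{leading}
Suppose that, for some $k\geq1$ and all $\delta\in\pi_1(U_b,p)$,
$$
h_\delta=t+\epsilon^ka_\delta(t)+O(\epsilon^{k+1}).
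$$
Then $\delta\mapsto a_\delta$ induces a linear map $a:H\to\OO_b$ whose kernel is monodromy invariant.
\end{prop}

\begin{proof}
Write $h_\delta=t+\epsilon^kA_\delta(t,\epsilon)$. For two loops $\alpha,\beta$, Taylor's formula gives
\begin{equation}
\label{taylor}
h_\alpha\circ h_\beta=t+\epsilon^k(A_\alpha+A_\beta)+\epsilon^{2k}a_\alpha'a_\beta+O(\epsilon^{2k+1}).
\end{equation}
In particular $a_{\alpha\beta}=a_\alpha+a_\beta$, so $a$ is defined on $H$. Moreover, if $g=t+O(\epsilon)$ then $h_\delta\circ g=g+\epsilon^ka_\delta+O(\epsilon^{k+1})$. Hence conjugation by $g$ does not change $h_\delta$ modulo $\epsilon^{k+1}$.

Let $\sigma(s)$ be a loop in $\C\setminus C$ based at $b$, and $\delta(s)\subset U_{\sigma(s)}$ a continuous family of loops starting with $\delta$. For $s'$ near $s$, the loop $\delta(s')$ is freely homotopic to the lift of $\delta(s)$ to $U_{\sigma(s')}$. So $h_{\delta(s')}$ is conjugate, as above, to the germ of $h_{\delta(s)}$ at $(\sigma(s'),0)$. By the identity theorem every $h_{\delta(s)}$ is $t+O(\epsilon^k)$, and their coefficients of $\epsilon^k$ form an analytic continuation of $a_\delta$ along $\sigma$. By linearity, $a_\delta$ continues to $a_{\sigma_*\delta}$ for every $\delta\in H$, where $\sigma_*$ is the monodromy. Thus $a_\delta=0$ implies $a_{\sigma_*\delta}=0$.
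\end{proof}

\section{Main theorem}
\label{second}

We write $\deg(\omega)$ for the pole order of $\omega$ along $D$, so that $\deg(df)=m+1$. A loop and its homology class are denoted by the same letter.

\begin{theo}[{\cite[Theorem 2]{mn}}]
\label{main}
Let $f$ be strongly tame and $\deg(\omega)\leq\deg(df)$. Let $\delta_1,\delta_2\in\pi_1(U_b,p)$ represent vanishing cycles along two paths which meet only at $b$. Suppose that for each $\delta\in H_1(U_b,\Z)$ with $\langle\delta_1,\delta\rangle\langle\delta_2,\delta\rangle\neq0$ there is $\delta'\in H_1(U_b,\Z)$ with
\begin{equation}
\label{det}
\langle\delta_1,\delta\rangle\langle\delta_2,\delta'\rangle-\langle\delta_2,\delta\rangle\langle\delta_1,\delta'\rangle\neq0.
\end{equation}
If $h_{\delta_1}$ and $h_{\delta_2}$ commute, then for every small $\epsilon$ the foliation (\ref{def}) has a non-constant rational first integral.
\end{theo}

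\begin{lemm}
\label{trivial}
Let $\delta_1,\delta_2\in\pi_1(U_b,p)$ be linearly independent in $H/R$. If $h_{\delta_1}$ and $h_{\delta_2}$ commute, then $h_\delta$ is the identity for every $\delta\in\pi_1(U_b,p)$.
\end{lemm}

\begin{proof}
Otherwise let $k$ be the least order in $\epsilon$ of the germs $h_\delta-t$. Then Proposition \ref{leading} applies and $a\neq0$. By (\ref{taylor}), commutation gives $a_{\delta_1}'a_{\delta_2}=a_{\delta_2}'a_{\delta_1}$, so $a_{\delta_1}$ and $a_{\delta_2}$ are linearly dependent over $\C$. The invariant subspace $\ker a$ therefore contains a non-trivial combination of $\delta_1$ and $\delta_2$, which is not in $R$. By Proposition \ref{mono}, $\ker a=H$, a contradiction.
\end{proof}

By the flow box theorem there is a unique holomorphic germ $F(z,\epsilon)=F_\epsilon(z)$ at $(p,0)$ such that $F_\epsilon$ is constant on the local leaves of $\F_\epsilon$ and equals $f$ on $\Sigma$. It can be continued along every path in $U_b\times\{0\}$, and continuation along a loop $\delta$ replaces it by $h_\delta^{-1}\circ F$. So, when all the $h_\delta$ are the identity, $F$ is a holomorphic function on a neighborhood of $U_b\times\{0\}$ in $U\times\C$, with
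\begin{equation}
\label{F}
F_0=f,\qquad dF_\epsilon\wedge(df+\epsilon\omega)=0.
\end{equation}

\begin{lemm}
\label{algebraic}
Suppose that $\deg(\omega)\leq m+1$ and that all the $h_\delta$ are the identity. Then, for $(t,\epsilon)$ near $(b,0)$, the local leaf $\{F_\epsilon=t\}$ near $p$ is contained in an algebraic curve.
\end{lemm}

\begin{proof}
In the coordinates (\ref{coord}) take small disjoint closed balls $B_j$ centered at the $q_j$ and not containing $p$. Let $B$ be their union and $B^\circ$ its interior. Near $B_j$ the form
$$
v^{m+1}(df+\epsilon\omega)=v\,du-mu\,dv+\epsilon v^{m+1}\omega
$$
is holomorphic, so $\F_\epsilon$ is generated there by a holomorphic vector field
$$
X_\epsilon=mu\,\partial_u+v\,\partial_v+O(\epsilon).
$$
For small $\epsilon$ it points outward along $\partial B_j$, has a zero $q_j(\epsilon)$ near $q_j$, and satisfies $(X_\epsilon(z)-X_\epsilon(w))\cdot(z-w)\geq\frac12|z-w|^2$ on $B_j$ for the Euclidean scalar product. Hence the flow $\phi_s$ of $-X_\epsilon$, for real $s\geq0$, contracts $B_j$ to $q_j(\epsilon)$ and gives a diffeomorphism
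\begin{equation}
\label{cone}
\partial B_j\times[0,\infty)\to B_j\setminus\{q_j(\epsilon)\},\qquad(z,s)\mapsto\phi_s(z).
\end{equation}

The set $U_b\setminus B^\circ$ is compact. Choose a relatively compact open neighborhood $W$ of it in $U$ such that $F_\epsilon$ is a holomorphic submersion near $\overline W$ for small $\epsilon$, and put
$$
L=\{z\in W\mid F_\epsilon(z)=t\}.
$$
On the compact set $\partial W\setminus B^\circ$ we have $f\neq b$, and so $F_\epsilon\neq t$ for $(t,\epsilon)$ near $(b,0)$. It follows that $L\setminus B^\circ$ is compact. We complete it inside the balls by the flow:
$$
Z=(L\setminus B^\circ)\ \cup\ \bigcup_{s\geq0}\phi_s(L\cap\partial B).
$$
By (\ref{cone}), $Z$ is closed in $M\setminus\{q_1(\epsilon),\ldots,q_n(\epsilon)\}$. Since $F_\epsilon$ is constant along the flow, $Z$ coincides with $L$ near $L\cap\partial B$. Near any other point of $Z\cap B$, it is the image of such a piece of $L$ under a biholomorphism $\phi_s$. So $Z$ is a complex curve.

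By the Remmert-Stein theorem, a closed analytic curve in the complement of a finite subset of $M$ has analytic closure in $M$. By Chow's theorem, a closed analytic subset of the projective surface $M$ is algebraic (see \cite[Chapter V]{gr} for both). Thus $\overline Z$ is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{mono} the linear forms $\langle\delta_1,\cdot\rangle$ and $\langle\delta_2,\cdot\rangle$ on $H_1(U_b,\Z)$ are non-zero. A group is not the union of two proper subgroups, so both are non-zero on some $\delta$. By (\ref{det}) they are linearly independent, that is, $\delta_1$ and $\delta_2$ are independent in $H/R$. Hence Lemmas \ref{trivial} and \ref{algebraic} apply.

Fix a small $\epsilon$, a non-zero regular vector field $\xi$ on the affine surface $U$ tangent to $\F_\epsilon$, and a $\C$-basis $g_1,g_2,\ldots$ of the regular functions on $U$. By Lemma \ref{algebraic}, on each local leaf near $p$ some non-zero regular function vanishes. So there is an $r$ such that each of uncountably many of these leaves lies in the zero set of a non-trivial combination $g$ of $g_1,\ldots,g_r$. All the $\xi^ig$ vanish on that leaf too. Therefore the Wronskian
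$$
\det(\xi^{i-1}g_j)_{1\leq i,j\leq r}
$$
vanishes on uncountably many local leaves, and so identically. Elements of a differential field with zero Wronskian are linearly dependent over its field of constants \cite[Theorem 3.7]{ka}. Since the $g_j$ are independent over $\C$, there is $\Phi\in\C(M)\setminus\C$ with $\xi\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Let $D$ be the line at infinity in $\mathbb P^2$. The closure $\overline{U_b}$ is a smooth curve of degree $m\geq3$ transversal to $D$, so $f$ is tame. As in \cite{mn}, we use the classical fact that the Dynkin diagram of a generic polynomial is connected \cite{il}. (After rescaling, $f$ is a Morsification of the isolated singularity of its top homogeneous part, so this also follows from \cite[\S 3]{agv}.) Since $\langle\delta_1,\delta_2\rangle\neq0$, Lemma \ref{trivial} applies and we have (\ref{F}).

We finish with a variant of Ilyashenko's exactness argument. Write $F_\epsilon=f+\epsilon g+O(\epsilon^2)$. By (\ref{F}), $(\omega-dg)\wedge df=0$, so $\omega=dg+\psi\,df$ with $\psi$ holomorphic near $U_b$. Thus
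$$
d\psi\wedge df=d\omega=S\,dx\wedge dy,
$$
where $S$ is a polynomial of degree at most $m-2$. The form $S\,dx\wedge dy$ has pole order at most $m+1$ along $D$, so near $q_j$ it equals
$$
\rho\,\frac{dv\wedge du}{v^{m+1}}=\rho\,\frac{dv}{v}\wedge df
$$
with $\rho$ holomorphic. Hence $d\psi=\rho\,dv/v$ on $U_b$ near $q_j$. An exact form has no residue, so $\psi|_{U_b}$ extends holomorphically to $\overline{U_b}$ and is constant. Then $S$ vanishes on a curve of degree $m>\deg S$. So $S=0$ and $\omega$ is exact.
\end{proof}

\begin{rem}\rm
The proof of Theorem \ref{main} uses nothing about $\delta_1,\delta_2$ except their independence in $H/R\cong H_1(\overline{U_b},\C)$. It also gives Ilyashenko's theorem: if $h_\delta$ is the identity for one $\delta\notin R$, then $\delta\in\ker a$ in the proof of Lemma \ref{trivial}.
\end{rem}

\begin{rem}\rm
\label{example}
In Theorem \ref{main} the form $\omega$ need not be exact, and the first integral must be allowed to have poles in $U$. Let $f\in\C[x,y]$ be generic of degree $m$ and let $\omega=x\,df-mf\,dx$, one of the forms which occur in \cite{mov}. Its pole order at infinity is $m+1$, and
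$$
df+\epsilon\omega=(1+\epsilon x)^{m+1}\,d\left(\frac{f}{(1+\epsilon x)^m}\right).
$$
All the holonomies are the identity and $\omega$ is exact on every fiber of $f$, but $d\omega=(m+1)\,dx\wedge df\neq0$. For $\epsilon\neq0$ there is no non-constant polynomial first integral, because infinitely many invariant curves pass through each point of $\{f=1+\epsilon x=0\}$. Thus the deduction of exactness from relative exactness and $\deg(\omega)\leq\deg(df)$, made in the arXiv version of \cite{mn}, needs a further assumption such as the degree bound in (\ref{plane}). The proof above establishes Theorem \ref{main} without one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{agv} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, {\it Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{gi} L.~Gavrilov and I.~D. Iliev, The displacement map associated to polynomial unfoldings of planar Hamiltonian vector fields, {\it Amer. J. Math.} 127 (2005), 1153--1190; arXiv:math/0305301.

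\bibitem{gmn} L.~Gavrilov, H.~Movasati and I.~Nakai, On the non-persistence of Hamiltonian identity cycles, {\it J. Differential Equations} 246 (2009), 2706--2723; arXiv:0806.0017.

\bibitem{gl} X.~G\'omez-Mont and A.~Lins Neto, Structural stability of singular holomorphic foliations having a meromorphic first integral, {\it Topology} 30 (1991), 315--334.

\bibitem{gr} R.~C. Gunning and H.~Rossi, {\it Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem{il} Yu.~S. Ilyashenko, The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial, {\it Mat. Sb.} 78(120) (1969), 360--373.

\bibitem{ka} I.~Kaplansky, {\it An introduction to differential algebra}, Hermann, 1957.

\bibitem{lam} K.~Lamotke, The topology of complex projective varieties after S.~Lefschetz, {\it Topology} 20 (1981), 15--51.

\bibitem{ln} A.~Lins Neto, Foliations with a Morse center, {\it J. Singul.} 9 (2014), 82--100.

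\bibitem{mnop} P.~Marde\v si\'c, D.~Novikov, L.~Ortiz-Bobadilla and J.~Pontigo-Herrera, Infinite orbit depth and length of Melnikov functions, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1941--1957; arXiv:1907.09627.

\bibitem{mov} H.~Movasati, Abelian integrals in holomorphic foliations, {\it Rev. Mat. Iberoam.} 20 (2004), 183--204.

\bibitem{mn} H.~Movasati and I.~Nakai, Commuting holonomies and rigidity of holomorphic foliations, {\it Bull. London Math. Soc.} 40 (2008), 473--478; arXiv:0802.3098.

\bibitem{pe} J.~V. Pereira, Vector fields, invariant varieties and linear systems, {\it Ann. Inst. Fourier} 51 (2001), 1385--1405.

\end{thebibliography}

\end{document}
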